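\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the typical structure of sets with small sumset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campos, Collares, Morris, Morrison and Souza proved that, for fixed $\lambda$ and $k\ge(\log n)^4$, a typical $k$-set $A\subset[n]$ with $|A+A|\le\lambda k$ lies in an arithmetic progression of length $\lambda k/2+O(1)$. We give a short, self-contained proof with better constants. It needs no hypergraph container theorem, supersaturation theorem or inverse theorem, and quotes only the inequalities of Markov and Chernoff. One further paragraph, which uses Freiman's theorem, extends the result to $k\ge C(\lambda)\log n$.
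\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the family of sets $A\subset[n]=\{1,\dots,n\}$ with $|A|=k$ and $|A+A|\le\lambda k$. Write $\ell(A)$ for the number of terms of the shortest arithmetic progression containing $A$. Logarithms are natural. The following is the main theorem of Campos, Collares, Morris, Morrison and Souza.

\begin{thmA}[{\cite[Theorem 1.1]{CCMMS}}]
Fix $\lambda\ge3$ and $\eps>0$, let $n$ be sufficiently large, and let $k\ge(\log n)^4$. If $A\in\Lambda$ is uniformly random, then with probability at least $1-\eps$,
\[
\ell(A)\le \lambda k/2+2^{20}\lambda^2\log(1/\eps)+2^{560}\lambda^{32}.
\]
\end{thmA}

\subsection*{Previous work}
The problem of counting such sets goes back to Green \cite{G}. Alon, Balogh, Morris and Samotij \cite{ABMS} conjectured that $|\Lambda|\le2^{o(k)}\binom{\lambda k/2}{k}$ in a wide range of parameters. This was proved by Green and Morris \cite{GM} for fixed $\lambda$, by Campos \cite{C} for $\lambda=o(k/\log^3n)$, and by Liu, Mattos and Szab\'o \cite{LMS} for $\lambda=o(k/\log^2n)$. Extending work of Mazur \cite{M}, the last two papers also show that typically all but $o(k)$ elements of $A$ lie in a progression of length $(1/2+o(1))\lambda k$.

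More recently, Nenadov and Verlinde \cite{NV} proved that typically $\ell(A)\le(1/2+o(1))\lambda k$ when $8\le\lambda=o(k^{1/4}/\log^{1/2}n)$. They use an iterated container algorithm, Pollard's theorem and a stability version of it. Campos, Dahia and Marciano \cite{CDM} determined $|\Lambda|$ up to a factor $2^{o(k)}$ when $k=\Theta(\log n)$, and Alon and Pham \cite{AP} have announced further work on these questions.

None of these results gives a bounded error term, and to our knowledge the original proof of Theorem~A is the only one so far. It rests on the container, counting and stability theorems of \cite{C}, and hence on an asymmetric hypergraph container lemma. It also uses Freiman's $3k-4$ theorem, Ruzsa's covering lemma and the Pl\"unnecke--Ruzsa inequality. It then analyses the part of $A$ outside an approximating progression in three separate density regimes.

\subsection*{What is new}
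Our main contribution is a proof that needs none of these tools and no such division into regimes. For $\lambda>2$, put
\[
\mu=\max\Big\{\lambda,\frac{\lambda}{\lambda-2}\Big\},\qquad
\gamma=2^{-10}\mu^{-2},\qquad r_0=2^{80}\mu^{17},\qquad
N=\Big\lfloor\frac{\lambda k+1}{2}\Big\rfloor .
\]
Note that $\mu\ge3$, and that $\mu=\lambda$ when $\lambda\ge3$.

\begin{theorem}\label{main}
Let $\lambda>2$ and $2\le k\le n$, and suppose that
\begin{equation}\label{hyp}
k\ge2^{48}\mu^6(\log n)^3 .
\end{equation}
If $A\in\Lambda$ is uniformly random, then
\[
\PP\big(\ell(A)\ge N+r\big)\le e^{-\gamma r}\qquad\text{whenever }\ r_0\le r\le N/2 .
\]
\end{theorem}

To deduce Theorem~A, assume $\eps<1$ and take $r=\gamma^{-1}\log(1/\eps)+r_0$. If $\lambda$ and $\eps$ are fixed and $k\ge(\log n)^4$, then both \eqref{hyp} and $r\le N/2$ hold for large $n$. So with probability at least $1-\eps$,
\[
\ell(A)\le\lambda k/2+2^{10}\mu^2\log(1/\eps)+2^{81}\mu^{17}.
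\]
The same choice of $r$ gives the quantitative version \cite[Theorem 9.1]{CCMMS}. The range $2<\lambda<3$, whose details were left to the reader in \cite{CCMMS}, is covered at no extra cost, and $\lambda k/2$ need not be an integer.

It was suggested in \cite{CCMMS} that Theorem~A might hold whenever $k/\log n\to\infty$. We confirm this in Section~\ref{sec:log}, which is not needed for Theorem~\ref{main}.

\begin{theorem}\label{log}
For each $\lambda>2$ there is a constant $C(\lambda)$ such that Theorem~\ref{main} holds with \eqref{hyp} replaced by $k\ge C(\lambda)\log n$.
\end{theorem}

\subsection*{The idea}
The usual proof that $|A+A|\ge2|A|-1$ translates $A$ by its smallest and largest elements. We apply this proof to a container for $A$. A single greedy pass produces a set $B$, from a small family, that contains nearly all of $A$ and has two disjoint translates lying almost inside $A+A$ (Lemma~\ref{frames}). Hence $|B|$ is at most about $N$.

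If $B$ is noticeably smaller than $N$, it has few $k$-subsets. Otherwise the union $T$ of the two translates is nearly all of $A+A$. For a typical $A$, this forces $c+B$ to lie almost inside $T$ for \emph{every} $c\in A$, and the integers $c$ with this property lie in a short progression (Lemmas~\ref{rigid} and~\ref{count}). The argument works at every scale, and we use it twice: first to show that $\ell(A)<3N/2$, and then to bound the probability that $\ell(A)=N+s$.

Several ingredients are familiar. Greedy fingerprints go back to Kleitman and Winston \cite{KW}, and are used for sumsets in \cite{C,LMS,NV}. In \cite{LMS}, a first pass gives containers of size about $|A+A|$, which are then halved by iterating a hypergraph container lemma. We gain this factor of two simply by putting the extreme elements of $A$ in the fingerprint. Reduction modulo the difference of two extreme elements is a standard device \cite{LS,BLT}, and the subgroup argument in Lemma~\ref{rigid} is of a type due to Fournier \cite{Fo}. Versions of the elementary estimates \eqref{transfer}, \eqref{lower} and \eqref{middle} also appear in \cite{CCMMS}. All of them are proved here.

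\section{Two elementary estimates}

Throughout, $k\ge2$. Since $2N-1\le\lambda k<2N+1$, every $A\in\Lambda$ has $|A+A|\le2N$. Also $k\le N$ and $3N/2\le\mu k$.

The ratio $\binom{j-1}{k}/\binom jk=1-k/j$ is at most $e^{-1/\mu}$ for $k\le j\le N$. For $j>N$ it is at least $1-2/\lambda\ge1/\mu\ge e^{-\mu}$. Hence, for real $x\ge0$,
\begin{equation}\label{binom}
\binom jk\le e^{-x/\mu}\binom Nk\ \text{ if } j\le N-x,
\qquad
\binom jk\le e^{\mu x}\binom Nk\ \text{ if } j\le N+x.
\end{equation}

The second estimate is a form of Pittel's inequality. Put $q=1/(2\mu)$, and let $X_q$ be the random subset of $X$ that contains each element independently with probability $q$. Suppose that $|X|\le N+x$ with $0\le x\le N/2$, and that $\mathcal P\subset2^X$ is closed under taking subsets. Then
\begin{equation}\label{transfer}
\big|\{A\in\mathcal P:|A|=k\}\big|\le2e^{\mu x}\,\PP(X_q\in\mathcal P)\binom Nk .
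\end{equation}
Indeed, we may assume $|X|\ge k$. Let $\theta$ be the proportion of the $k$-subsets of $X$ that lie in $\mathcal P$. Since $q|X|\le k/2$, Markov's inequality gives $\PP(|X_q|\le k)\ge1/2$. For $j\le k$, a uniform $j$-set can be sampled inside a uniform $k$-set, so it lies in $\mathcal P$ with probability at least $\theta$. Thus $\PP(X_q\in\mathcal P)\ge\theta/2$, and \eqref{transfer} follows from \eqref{binom}.

\section{Three lemmas}

\begin{defn}
A \emph{frame} consists of integers $u<v$ and finite sets $B\subset D\subset\Z$ with $B\subset[u,v)$. We always write
\[
T=(B+u)\cup(B+v).
\]
The two translates are disjoint, so $|T|=2|B|$. A set $A$ \emph{fits} the frame \emph{with error} $\Delta$ if
\[
A\subset D,\qquad |D\setminus B|\le\Delta,\qquad |T\setminus(A+A)|\le\Delta .
\]
\end{defn}

The first lemma says that few frames are needed. The set $J$, which may be empty, is a part of $A$ that is known in advance.

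\begin{lemma}\label{frames}
Let $J\subset X$ be finite sets of integers and let $t\ge2$ be an integer. There is a family of at most $(|X\setminus J|+1)^{3t^2}$ frames such that every set $A$ with
\[
J\subset A\subset X,\qquad |A|\ge2t^2,\qquad |A+A|<2|J|+t^3
\]
fits one of them with error $2t^2$.
\end{lemma}

\begin{proof}
Let $U$ consist of the $t^2$ smallest elements of $A$, and $V$ of the $t^2$ largest. Start with $F=J\cup U\cup V$. As long as some $a\in A$ satisfies $|(a+F)\setminus(F+F)|>t$, add it to $F$. Initially $|F+F|\ge2|J|-1$, and each step increases $|F+F|$ by more than $t$, so there are at most $t^2$ steps. The final set $F$ therefore satisfies $|F\setminus J|\le3t^2$, and there are at most $(|X\setminus J|+1)^{3t^2}$ possibilities for it.

We now build a frame from $F$ alone. Note that $F$ determines $U$ and $V$. Put
\[
S=F+F,\qquad B=\big\{x\in\Z:\ \max U<x<\min V,\ |(x+F)\setminus S|\le t\big\},\qquad D=U\cup B\cup V .
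\]
Then $|D\setminus B|=2t^2$, and $A\subset D$ because the process has stopped. Choose $u\in U$ minimising $|(B+u)\setminus S|$ and $v\in V$ minimising $|(B+v)\setminus S|$, taking the smallest in case of a tie. Since $S\subset A+A$, it remains to show that $\delta=|T\setminus S|$ is at most $2t^2$.

Count the pairs $(x,y)\in B\times(U\cup V)$ with $x+y\notin S$. By the choice of $u$ and $v$ there are at least $t^2\delta$ of them. Each $x\in B$ is in at most $t$ such pairs, and in none if $x\in F$. Hence
\[
t\delta\le|B\setminus F|=|D|-|F|\le|B|+2t^2-|J| .
\]
On the other hand, $2|B|=|T|\le|S|+\delta\le2|J|+t^3+\delta$. Together these give $(2t-1)\delta\le t^3+4t^2$, and so $\delta\le2t^2$.
\end{proof}

The second lemma is where the arithmetic progression comes from.

\begin{lemma}\label{rigid}
Fix a frame and a positive integer $z\le|B|/12$. Call $c\in\Z$ \emph{good} if $|(c+B)\setminus T|\le z$, and \emph{bad} otherwise. If at most $z$ elements of $B$ are bad, then all good integers lie in one arithmetic progression of length at most $|B|+14z$.
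\end{lemma}

\begin{proof}
Translating $B$, $u$, $v$ and $c$ by $-u$, and $T$ by $-2u$, we may assume that $u=0$. Let $b=|B|$, and let $G$ be the set of good elements of $B$, so that $|G|\ge b-z$.

First regard $B$ and $G$ as subsets of $\Z/v\Z$, and for $x\in\Z/v\Z$ put $\rho(x)=|(x+B)\setminus B|$. Then $\rho(-x)=\rho(x)$ and $\rho(x+y)\le\rho(x)+\rho(y)$. Since $T$ reduces to $B$ modulo $v$, every good integer $c$ has $\rho(c)\le z$. Moreover $\sum_x(b-\rho(x))=\sum_x|(x+B)\cap B|=b^2$, so
\begin{equation}\label{level}
\big|\{x:\rho(x)\le j\}\big|\le\frac{b^2}{b-j}\qquad\text{for }0\le j<b.
\end{equation}

We claim that $H=\{x:\rho(x)\le2z\}$ is a subgroup. If $x,y\in H$, then $\rho\le5z$ on both $G$ and $x+y+G$. By \eqref{level}, their union has size at most $12b/7<11b/6\le2|G|$, so they intersect. Hence $x+y\in G-G\subset H$, which proves the claim. By \eqref{level} again, $|H|\le b^2/(b-2z)\le b+3z$.

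Now return to $\Z$. The subgroup $H$ is represented by $P=\{0,g,2g,\dots,v-g\}$ for some positive divisor $g$ of $v$, and every good integer is a multiple of $g$. In particular $G\subset P\cap B$, so $|P|\ge11z$ and $|P\setminus B|\le4z$. If $c$ is good, it follows that at most $5z$ terms of the progression $c+P$ lie outside $T$. But $T\subset[0,2v)$. Considering the first and the last $5z+1$ terms of $c+P$, we get $-5zg\le c\le v+5zg$. This range contains $|P|+10z+1\le b+14z$ multiples of $g$.
\end{proof}

The third lemma bounds the number of long sets in a single frame.

\begin{lemma}\label{count}
Fix a frame and a real number $s$ with $240\le s\le N/2$. At most $se^{-4\gamma s}\binom Nk$ sets $A$ with
\[
|A|=k,\qquad |A+A|\le2N,\qquad \ell(A)\ge N+s
\]
fit the frame with error $\gamma s$.
\end{lemma}

\begin{proof}
We may assume that such a set exists. Every such $A$ satisfies
\begin{equation}\label{slack}
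|(A+A)\setminus T|=|A+A|-|T|+|T\setminus(A+A)|\le2(N-|B|)+\gamma s .
\end{equation}
In particular $|B|\le N+\gamma s$ and $|D|\le N+2\gamma s$. If $|D|\le N-4\mu\gamma s$, we are done by \eqref{binom}. So assume otherwise, which gives $|B|\ge N-(4\mu+1)\gamma s$. Put $z=\lfloor s/15\rfloor\ge s/16$. Then $|B|\ge N-s\ge12z$, and \eqref{slack} gives
\begin{equation}\label{slack2}
|(A+A)\setminus T|\le(8\mu+3)\gamma s\le\frac{s}{64\mu}\le\frac{qz}{2}.
\end{equation}

Define good and bad integers as in Lemma~\ref{rigid}. Let $C$ consist of the $z$ smallest bad elements of $D$, or of all of them if there are fewer than $z$. Let $\mathcal Z$ consist of the sets
\[
Z_c=\{x\in B:c+x\notin T\}\qquad(c\in C),
\]
together with $C$ itself if $|C|=z$. Thus $\mathcal Z$ does not depend on $A$, and consists of at most $z+1$ subsets of $D$, each of size at least $z$.

We claim that every $A$ being counted satisfies $|A\cap Z|\le qz/2$ for some $Z\in\mathcal Z$. If $A$ contains some $c\in C$, then $c+(A\cap Z_c)\subset(A+A)\setminus T$, so $Z=Z_c$ works by \eqref{slack2}. If $A\cap C=\emptyset$ and $|C|=z$, then $Z=C$ works. In the remaining case, fewer than $z$ elements of $B$ are bad and all elements of $A$ are good. Lemma~\ref{rigid} then gives $\ell(A)\le|B|+14z<N+s$, a contradiction.

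By Chernoff's inequality, each $Z\in\mathcal Z$ satisfies
\[
\PP\big(|D_q\cap Z|\le qz/2\big)\le e^{-qz/8}\le e^{-4\mu\gamma s}.
\]
So by \eqref{transfer}, with $X=D$ and $x=2\gamma s$, the number of sets $A$ is at most
\[
2(z+1)\,e^{2\mu\gamma s}\,e^{-4\mu\gamma s}\binom Nk\le se^{-4\gamma s}\binom Nk. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $r_0\le r\le N/2$. Since $\ell(A)\le n$, we may assume that $N\le n$. Let $W\ge1$ be the number of $N$-term arithmetic progressions in $[n]$. Every $k$-subset of such a progression is in $\Lambda$, and a subset containing both endpoints determines the progression. Hence
\begin{equation}\label{lower}
|\Lambda|\ge W\binom{N-2}{k-2}=W\,\frac{k(k-1)}{N(N-1)}\binom Nk\ge\frac{W}{\lambda^2}\binom Nk .
\end{equation}

\medskip\noindent
\textbf{Step 1.} \emph{For $s=N/2$, at most $se^{-3\gamma s}\binom Nk$ sets $A\in\Lambda$ have $\ell(A)\ge N+s$.}
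\smallskip

Take $X=[n]$, $J=\emptyset$ and $t=\lfloor2N^{1/3}\rfloor$, so that $|A+A|\le2N<t^3$. By \eqref{hyp} we have $N^{1/3}\ge2^{16}\mu^2\log n$, and therefore
\[
2t^2\le3t^2\log(n+1)\le24N^{2/3}\log n\le\gamma s\le k .
\]
By Lemma~\ref{frames}, every $A\in\Lambda$ fits one of at most $e^{\gamma s}$ frames with error $\gamma s$. Now apply Lemma~\ref{count} to each frame.

\medskip\noindent
\textbf{Step 2.} \emph{For each integer $s\in[r_0,N/2]$, at most $2Wse^{-3\gamma s}\binom Nk$ sets $A\in\Lambda$ have $\ell(A)=N+s$.}
\smallskip

The shortest progression containing $A$ lies in $[n]$. It is determined by its first $N$ terms, so there are at most $W$ choices for it. Fix one and map it affinely onto $X=[N+s]$. This changes neither $|A+A|$ nor $\ell(A)$. Put
\[
w=\lceil16\mu^3s\rceil,\qquad J=\{x\in X:\ w<x\le N+s-w\}.
\]
The set $J$ may be empty. In any case $|X\setminus J|\le2w$.

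We first discard the sets $A$ with $J+X\not\subset A+A$. Each $y\in J+X$ has $i+1$ ordered representations as a sum of two elements of $X$, for some $i\ge w$, and each value of $i$ occurs for at most two $y$. There are at least $i/2$ disjoint two-element subsets of $X$ with sum $y$. Hence
\begin{equation}\label{middle}
\PP\big(J+X\not\subset X_q+X_q\big)\le2\sum_{i\ge w}e^{-q^2i/2}\le8q^{-2}e^{-q^2w/2}\le32\mu^2e^{-2\mu s}.
\end{equation}
By \eqref{transfer}, we have discarded at most $64\mu^2e^{-\mu s}\binom Nk\le se^{-3\gamma s}\binom Nk$ sets.

For each remaining $A$, the set $A'=A\cup J$ has the same sumset as $A$. So $A$ fits every frame that $A'$ fits, with the same error. Put $t=\lceil4\mu s^{1/3}\rceil\le5\mu s^{1/3}$. Then $|X\setminus J|+1\le t^3$ and
\[
|A'+A'|\le2N\le2|J|+4w-2s<2|J|+t^3 .
\]
Using $\log t\le2t^{1/4}$ and $s\ge2^{80}\mu^{17}$, we also have
\[
2t^2\le3t^2\log(t^3)\le18t^{9/4}\le2^{10}\mu^{9/4}s^{3/4}\le\gamma s\le k .
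\]
By Lemma~\ref{frames} applied to $A'$, every remaining $A$ fits one of at most $e^{\gamma s}$ frames with error $\gamma s$. By Lemma~\ref{count}, at most $se^{-3\gamma s}\binom Nk$ sets remain. This completes Step 2.

\medskip\noindent
\textbf{Conclusion.} For real $s\ge r$ we have $2\lambda^2\le s$ and $\gamma s\ge2\sqrt s\ge2\log s$, so $2\lambda^2se^{-3\gamma s}\le s^{-2}e^{-\gamma r}$. Adding the bounds from the two steps and dividing by \eqref{lower}, we obtain
\[
\PP\big(\ell(A)\ge N+r\big)\le e^{-\gamma r}\Big((N/2)^{-2}+\sum_{s\in\Z,\ s\ge r}s^{-2}\Big)\le e^{-\gamma r}.
\]
This proves Theorem~\ref{main}, and with it Theorem~A. \qed

\section{The logarithmic range}\label{sec:log}

In this section only, we use Freiman's theorem \cite{Fr,R} in the following form. For each $\lambda$ there are positive integers $d$ and $K$ such that every $k$-set $A\subset\Z$ with $|A+A|\le\lambda k$ is contained in $\phi(Q)$, for some box $Q=[L_1]\times\dots\times[L_d]$ with $|Q|\le Kk$ and some affine map $\phi\colon\Z^d\to\Z$. Using it to shrink the ground set is a standard step; see for example \cite{CDM}.

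\begin{proof}[Proof of Theorem~\ref{log}]
Hypothesis \eqref{hyp} was used only in Step 1, to find at most $e^{\gamma N/2}$ frames such that every $A\in\Lambda$ fits one of them with error $\gamma N/2$.

Given $A\in\Lambda$, take $Q$ and $\phi$ as above. Choose points $p_0,\dots,p_d\in Q\cap\phi^{-1}(A)$, not necessarily distinct, whose real affine span $E$ contains $Q\cap\phi^{-1}(A)$. Then $X=\phi(Q\cap E)$ contains $A$ and has at most $Kk$ elements. The set $X$ is determined by the numbers $L_i$, the points $p_i$ and the values $\phi(p_i)\in[n]$. So there are at most $(Kk)^d(Kkn)^{d+1}=n^{O_\lambda(1)}$ possibilities for it. Apply Lemma~\ref{frames} to each such $X$, with $J=\emptyset$ and $t=\lfloor2N^{1/3}\rfloor$. The total number of frames is at most
\[
n^{O_\lambda(1)}(Kk+1)^{3t^2}=\exp\big(O_\lambda(\log n+k^{2/3}\log k)\big).
\]
If $k\ge C(\lambda)\log n$ with $C(\lambda)$ large enough, this is at most $e^{\gamma N/2}$, and also $2t^2\le\gamma N/2\le k$. The rest of the proof is unchanged.
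\end{proof}

For $\lambda\ge3$ the order $\log n$ cannot be lowered, by an example of the kind given in \cite{GM,C,CCMMS}. If $k\to\infty$ and $k=o(\log n)$, then $\Lambda$ contains $n^{3-o(1)}$ sets formed by a $(k-1)$-term progression and one further point. At most $n^22^{3N/2}=n^{2+o(1)}$ sets have $\ell(A)\le3N/2$.

Finally, the counting result \cite[Corollary 1.2]{CCMMS} extends to the same range. For fixed $\lambda>2$ and $C(\lambda)\log n\le k=o(n)$,
\[
|\Lambda|=\Theta_\lambda(1)\cdot\frac{n^2}{k}\binom Nk .
\]
The lower bound is \eqref{lower}, since $W=\Theta_\lambda(n^2/k)$. For the upper bound, Theorem~\ref{log} shows that at least half of the sets in $\Lambda$ have $\ell(A)<N+r_0$. For such a set there are at most $n^2/(k-1)$ choices for the first term and the difference of its shortest progression. By \eqref{binom}, there are then at most $e^{\mu r_0}\binom Nk$ choices for the set itself.

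\begin{thebibliography}{99}

\bibitem{ABMS} N. Alon, J. Balogh, R. Morris and W. Samotij, A refinement of the Cameron--Erd\H{o}s conjecture, \emph{Proc. London Math. Soc.} 108 (2014), 44--72.

\bibitem{AP} N. Alon and H. T. Pham, Random Cayley graphs and random sumsets, arXiv:2509.02561.

\bibitem{BLT} B. Bollob\'as, I. Leader and M. Tiba, Large sumsets from small subsets, arXiv:2204.07559.

\bibitem{C} M. Campos, On the number of sets with a given doubling constant, \emph{Israel J. Math.} 236 (2020), 711--726.

\bibitem{CCMMS} M. Campos, M. Collares, R. Morris, N. Morrison and V. Souza, The typical structure of sets with small sumset, \emph{Int. Math. Res. Not.} (2022); arXiv:1910.11324.

\bibitem{CDM} M. Campos, G. Dahia and J. P. Marciano, Counting sets with given doubling via dimension, arXiv:2609.05384.

\bibitem{Fo} J. J. F. Fournier, Sharpness in Young's inequality for convolution, \emph{Pacific J. Math.} 72 (1977), 383--397.

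\bibitem{Fr} G. A. Freiman, \emph{Foundations of a Structural Theory of Set Addition}, Amer. Math. Soc., 1973.

\bibitem{G} B. Green, Counting sets with small sumset, and the clique number of random Cayley graphs, \emph{Combinatorica} 25 (2005), 307--326.

\bibitem{GM} B. Green and R. Morris, Counting sets with small sumset and applications, \emph{Combinatorica} 36 (2016), 129--159.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{LS} V. F. Lev and P. Y. Smeliansky, On addition of two distinct sets of integers, \emph{Acta Arith.} 70 (1995), 85--91.

\bibitem{LMS} D. Liu, L. Mattos and T. Szab\'o, On the number of sets with small sumset, arXiv:2407.04492.

\bibitem{M} P. Mazur, A structure theorem for sets of small popular doubling, \emph{Acta Arith.} 171 (2015), 221--239.

\bibitem{NV} R. Nenadov and L. Verlinde, The typical structure of sets with large sumset, arXiv:2605.29680.

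\bibitem{R} I. Z. Ruzsa, Generalized arithmetical progressions and sumsets, \emph{Acta Math. Hungar.} 65 (1994), 379--388.

\end{thebibliography}

\end{document}
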